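\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\TT}[1]{\mathsf{T}^{#1}}
\newcommand{\ta}[1]{\mathsf{Ta}^{#1}}
\newcommand{\tawg}[1]{\mathsf{Ta}_{\mathsf{wg}}^{#1}}
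\newcommand{\catwg}[1]{\mathsf{Cat}_{\mathsf{wg}}^{#1}}
\newcommand{\cathd}[1]{\mathsf{Cat}_{\mathsf{hd}}^{#1}}
\newcommand{\gpdwg}[1]{\mathsf{Gpd}_{\mathsf{wg}}^{#1}}
\newcommand{\Dop}{\Delta^{\mathrm{op}}}
\newcommand{\uk}{\underline{k}}
\newcommand{\ur}{\underline{r}}
\newcommand{\loc}{[W^{-1}]}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[Weakly globular $n$-fold categories]{Weakly globular $n$-fold categories and the $\infty$-category of weak $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weak $n$-categories, $n$-fold categories, weak globularity, localization, homotopy types}

\begin{abstract}
Paoli's weakly globular $n$-fold categories are strict structures designed to model weak $n$-categories. Her comparison with Tamsamani's model is an equivalence of homotopy categories. We prove that their $\infty$-categorical localization is the $\infty$-category of weak $n$-categories. The result extends to $n=\omega$, where towers of weakly globular structures present $(\infty,\infty)$-categories. We also prove that weakly globular $n$-fold groupoids present $n$-types. Finally, we determine how much weak globularity is needed: any one of the globularity conditions may be imposed strictly, and no two of them may.
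\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and context}
An $n$-fold category has $n$ compositions, all strictly associative and unital. Strict $n$-categories are the $n$-fold categories satisfying $n-1$ globularity conditions, each of which says that certain substructures are discrete. Already for $n=3$ they are too special to model all $n$-types \cite{S1}.

Paoli \cite{P1} asks only that these substructures be homotopically discrete. This leads to the category $\catwg{n}$ of weakly globular $n$-fold categories. Together with Tamsamani's category $\ta{n}$ \cite{Ta}, it is contained in the category $\tawg{n}$ of weakly globular Tamsamani $n$-categories. The main theorem of \cite{P1} is an equivalence of ordinary categories
\begin{equation}\label{eq-paoli}
\ta{n}/\!\sim^n\;\simeq\;\catwg{n}/\!\sim^n
\end{equation}
between the localizations at the $n$-equivalences, for finite $n$. The case $n=2$ goes back to Paoli and Pronk \cite{PP}.

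This leaves several questions. An equivalence of homotopy categories does not control mapping spaces or homotopy coherent diagrams, and it does not pass to the limit in $n$. In the groupoidal case, the model of $n$-types obtained in \cite{P1} is larger than the category $\gpdwg{n}$ of weakly globular $n$-fold groupoids of Blanc and Paoli. For the latter, \cite{BP1} provides only a one-sided inverse to the classifying space functor on homotopy categories; see also the recent account in \cite{BP2}. Lastly, all $n-1$ globularity conditions are weakened in $\catwg{n}$, and one may ask how many need to be.

\subsection{Main results}
Let $\C_n$ be the $\infty$-category of weak $n$-categories, obtained from sets by $n$-fold iterated enrichment \cite{GH}. For $d\le n$, let $\C_{n,d}\subset\C_n$ consist of those whose cells above dimension $d$ are invertible. We also allow $n=\omega$. An object of $\catwg{\omega}$ is a sequence of objects $X^{(n)}\in\catwg{n}$, each the truncation of the next, and similarly for the other models. By Proposition \ref{pro-omega}, the corresponding limit $\C_\omega$ is the $\infty$-category of $(\infty,\infty)$-categories, and $\C_{\omega,d}$ is that of $(\infty,d)$-categories. We write $\loc$ for the $\infty$-categorical localization at the $n$-equivalences.

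\begin{thmA}
Let $1\le n\le\omega$. There is a functor $\Phi:\tawg{n}\to\C_n$ which inverts exactly the $n$-equivalences and induces equivalences of $\infty$-categories
\[
\catwg{n}\loc\simeq\C_n,\qquad \tawg{n}\loc\simeq\C_n,\qquad \ta{n}\loc\simeq\C_n .
\]
The same holds for diagrams indexed by any small category.
\end{thmA}

\begin{thmB}
Let $1\le n\le\omega$ and $0\le d\le n$. Let $\catwg{n,d}\subset\catwg{n}$ consist of the objects which are strict groupoids in all directions $>d$. Then $\Phi$ induces an equivalence $\catwg{n,d}\loc\simeq\C_{n,d}$. In particular, $\gpdwg{n}\loc$ is the $\infty$-category of $n$-types for finite $n$, and that of all spaces for $n=\omega$.
\end{thmB}

\begin{thmC}
Let $2\le n\le\omega$, let $J$ be a set of integers $j$ with $1\le j<n$, and let $\catwg{n}(J)\subset\catwg{n}$ consist of the objects which are strictly globular in every direction $j\in J$. Then $\Phi$ induces an equivalence
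\[
\catwg{n}(J)\loc\simeq\C_n
\]
if and only if $J$ has at most one element. If $J$ contains elements $j<l$, the $n$-type of the sphere $S^l$ is not in the essential image.
\end{thmC}

For $n=2$ and $J=\{1\}$, Theorem C is the strictification of bicategories. In general, taking $J=\{1\}$ shows that categories strictly enriched in $\catwg{n-1}$ present all weak $n$-categories. Taking $J=\{n-1\}$ shows that weakly globular $(n-2)$-fold categories internal to strict $2$-categories do so as well.

\subsection{Relation to earlier work}
For finite $n$, the equivalence $\ta{n}\loc\simeq\C_n$ is in substance due to Haugseng \cite{Hau}, who works with the model categories of \cite{S2}. We include a proof because we want a single functor to compare all three models. Caviglia and Horel \cite{CH} make the Segal conditions of an $n$-fold Segal space strict. Their objects retain simplicial sets of cells, whereas ours have sets of cells. For connected homotopy types, strict multiple groupoid models are due to Loday \cite{Lo}. Their weakly globular version \cite{P2} is a precursor of the case $J=\{1\}$ of Theorem C.

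Our method is to describe a weakly globular $n$-fold category as a weak $n$-category together with $n$ successive covers. A single step is the flagging of \cite{GH,AF}. The simplest covers we use are coproducts of representables, as in Paoli's application of Power's strictification \cite{Po}. Our criterion for localization is a variant of Hinich's key lemma \cite{Hi}, and we derive it from a theorem of Mazel-Gee \cite{MG}. The idea of reaching dimension $\omega$ through the tower of $n$-categories was suggested by Simpson \cite[\S5.7]{S2}. The obstruction in Theorem C adapts the Eckmann--Hilton argument of \cite{S1}. From \cite{P1} we use only the definitions, so \eqref{eq-paoli} is a consequence of Theorem A.

\subsection{Organization of this work}
Section \ref{sec-back} collects the background. In Section \ref{sec-cov} we construct covers of multi-simplicial spaces, and in Section \ref{sec-trunc} we study truncation functors and their limit. Section \ref{sec-T} describes the three models in terms of covers. Theorems A and B and the positive half of Theorem C are proved in Section \ref{sec-main}, and the negative half in Section \ref{sec-glob}.

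\section{Background techniques}\label{sec-back}

In this section we recall the three models and the completion of Segal objects, and we give a criterion for a functor to be a localization. We use the language of \cite{HTT}, passing to a larger universe when necessary. The $\infty$-category of spaces is denoted by $\Sp$, and sets are regarded as discrete spaces. A map of spaces is \emph{surjective} if it is so on $\pi_0$.

\subsection{The three Segal-type models}
The values of an $n$-fold simplicial object $X$ are written $X_{\uk}$, with $\uk=(k_1,\dots,k_n)$. Fixing the first $j$ indices gives an $(n-j)$-fold simplicial object $X_{k_1\dots k_j}$. Fixing only the $j$-th gives an $(n-1)$-fold simplicial object such as $X_{k_j=0}$.

We say that $X$ is \emph{Segal}, or a \emph{groupoid}, \emph{in direction $j$} if fixing all the other indices always yields a simplicial object whose Segal maps are equivalences, or a groupoid object. Both conditions are stable under limits and, for diagrams of spaces, under coproducts. We identify $n$-fold categories with $n$-fold simplicial sets which are Segal in all directions. Recall that every groupoid object $Z$ in $\Sp$ is the \v Cech nerve of $Z_0\to|Z|$, and that the \v Cech nerve of a surjection $S\to T$ has realization $T$ \cite[\S\S6.1.2, 6.2.3]{HTT}.

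An $n$-fold simplicial set $X$ is \emph{globular in direction $j$}, where $1\le j<n$, if $X_{k_1\dots k_{j-1}0}$ is constant for all $k_1,\dots,k_{j-1}$. For a category $A$, let $pA$ be its set of isomorphism classes of objects. If $X$ is Segal in direction $n$, applying $p$ in that direction gives an $(n-1)$-fold simplicial set $pX$.

\begin{definition}[\cite{P1,Ta}]\label{def-models}
For $n=0$ the four categories below are the category of sets, and the $0$-equivalences are the bijections. For $n=1$, $\cathd{1}$ consists of the equivalence relations, the other three are the category of small categories, and the $1$-equivalences are the equivalences of categories. For $n\ge2$ they are the following full subcategories of $n$-fold simplicial sets.
\begin{itemize}
\item[a)] $X\in\cathd{n}$ if $X$ is an $n$-fold category and $pX$ and all $X_k$ lie in $\cathd{n-1}$.
\item[b)] $X\in\tawg{n}$ if all $X_k$ lie in $\tawg{n-1}$, $X_0$ lies in $\cathd{n-1}$, and the induced Segal maps
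\[
X_k\to X_1\times_{X_0^d}\cdots\times_{X_0^d}X_1\qquad(k\ge2)
\]
are $(n-1)$-equivalences. Here $X_0^d=p^{n-1}X_0$ is the set $\pi_0X_0$ of connected components.
\item[c)] $X\in\ta{n}$ if $X\in\tawg{n}$, all $X_k$ lie in $\ta{n-1}$, and $X_0$ is constant.
\item[d)] $X\in\catwg{n}$ if $X\in\tawg{n}$, $X$ is an $n$-fold category, and $pX$ and all $X_k$ lie in $\catwg{n-1}$.
\end{itemize}
Let $X(a,b)$ be the fibre of $X_1\to X_0^d\times X_0^d$ at $(a,b)$. A map $f:X\to Y$ is an \emph{$n$-equivalence} if $pf$ and all the maps $X(a,b)\to Y(fa,fb)$ are $(n-1)$-equivalences.
\end{definition}

\begin{definition}
An object of $\catwg{\omega}$ is a sequence of objects $X^{(n)}\in\catwg{n}$ with isomorphisms $pX^{(n+1)}\cong X^{(n)}$. Morphisms are compatible sequences of maps, and $\omega$-equivalences are sequences of $n$-equivalences. We define $\ta{\omega}$ and $\tawg{\omega}$ in the same way. Such a sequence is globular, or a groupoid, in direction $j$ if every term for which the condition is defined satisfies it.
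\end{definition}

With the notation of Theorem B, $\catwg{n,n}=\catwg{n}$, while $\catwg{n,0}$ is the category $\gpdwg{n}$ of \cite{BP1,BP2}.

\subsection{Segal objects and their completion}
Let $\C_{\infty,d}$ be the $\infty$-category of $(\infty,d)$-categories, so that $\Sp=\C_{\infty,0}\subset\C_{\infty,1}\subset\cdots$. Each $\C_{\infty,d}$ is cartesian closed, and in it an object over a set is the coproduct of its fibres. In any $\infty$-category with a terminal object $*$ we put
\[
\iota C=\Map(*,C),\qquad \tau C=\pi_0\iota C .
\]
A \emph{Segal object} in $\C_{\infty,d}$ is a simplicial object $Y$ whose Segal maps are equivalences and for which $Y_0$ is a space. Its hom-objects $Y(x,y)$ are the fibres of $Y_1\to Y_0\times Y_0$, and its homotopy category has hom-sets $\tau Y(x,y)$. A map of Segal objects is a \emph{DK-equivalence} if it is an equivalence on hom-objects and is essentially surjective on homotopy categories.

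\begin{theorem}[{\cite[\S1.2]{Lu}, \cite[\S5]{GH}, \cite[\S7]{Hau}}]\label{the-compl}
The $\infty$-category $\C_{\infty,d+1}$ is a reflective full subcategory of the Segal objects in $\C_{\infty,d}$, namely that of the complete ones. The reflection $c$ inverts exactly the DK-equivalences, and the unit $Y\to cY$ is a DK-equivalence. If $C$ is complete then $C_0=\iota C$, and the fundamental groupoid of $\iota C$ is the maximal subgroupoid of the homotopy category of $C$.
\end{theorem}

Complete objects and DK-equivalences are stable under finite products and coproducts, so $c$ preserves both. For finite $m$, let $\C_{m,0}$ consist of the $m$-truncated spaces. Let $\C_{m+1,d+1}\subset\C_{\infty,d+1}$ consist of the objects whose hom-objects lie in $\C_{m,d}$, and put $\C_m=\C_{m,m}$. These subcategories are closed under limits, coproducts and summands. If $\V=\C_{m,d}$ with $m\le\infty$, we write $\V^+=\C_{m+1,d+1}$, and $\Seg(\V)$ for the Segal objects $Y$ with values in $\V$ such that \emph{$Y_0$ is a set}. For such a $Y$, the simplicial set $\tau Y$ is the nerve of the homotopy category, so
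\begin{equation}\label{eq-tauc}
\tau cY=p(\tau Y).
\end{equation}

For a locally small $\infty$-category $\D$ with a terminal object, let $\Fl(\D)$ be the $\infty$-category of pairs $(C,S\to\iota C)$, where $C\in\D$, $S$ is a set and $S\to\iota C$ is surjective. The next lemma is well known; compare \cite{AF}.

\begin{lemma}\label{lem-flag}
The functor $Y\mapsto(cY,\,Y_0\to\iota cY)$ is an equivalence $\Seg(\V)\simeq\Fl(\V^+)$. Its inverse sends $(C,S\to\iota C)$ to the Segal object $C|S$ given by
\begin{equation}\label{eq-restr}
(C|S)_k=S^{k+1}\times_{(\iota C)^{k+1}}C_k\simeq\coprod_{s_0,\dots,s_k\in S}C(s_0,s_1)\times\dots\times C(s_{k-1},s_k).
\end{equation}
If $C$ is a space, $C|S$ is the \v Cech nerve of $S\to C$.
\end{lemma}

\begin{proof}
The natural map $Y\to cY|Y_0$ is the identity on objects and an equivalence on hom-objects, hence an equivalence. The natural map $C|S\to C$ is a DK-equivalence, so it induces an equivalence $c(C|S)\simeq C$ compatible with the maps from $S$. The last assertion holds because a space corresponds to a constant complete Segal object.
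\end{proof}

\subsection{A criterion for localization}
Let $W$ be a subcategory of an $\infty$-category $\M$ containing the equivalences. Let $\Fun([m],\M)^W$ be the subcategory of $\Fun([m],\M)$ whose morphisms are the transformations with components in $W$. Mazel-Gee \cite[Theorem 3.8]{MG} proves that the complete Segal space generated by $[m]\mapsto|\Fun([m],\M)^W|$ is naturally equivalent to that of $\M\loc$.

\begin{lemma}\label{lem-crit}
Let $\Phi:\M\to\D$ be a functor and let $W$ be the class of maps which it inverts. Suppose that for every finite poset $K$ all fibres of $\Fun(K,\M)\to\Fun(K,\D)$ are non-empty and connected. Then $\Phi$ induces an equivalence $\M\loc\simeq\D$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the fibre over a diagram $[m]\to\D$. For a finite poset $P$, the $\infty$-category $\Fun(P,\mathcal F)$ is the fibre over $P\times[m]\to[m]\to\D$, so it is connected. Hence every functor $P\to\mathcal F$ is joined to a constant functor by a zig-zag of natural transformations, and its realization is null-homotopic. By simplicial approximation, every map $S^q\to|\mathcal F|$ is represented on an iterated barycentric subdivision of $\partial\Delta[q+1]$, which is the nerve of a finite poset. Thus $\mathcal F$ is weakly contractible.

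The functor $\Fun([m],\M)^W\to\Fun([m],\D)^{\simeq}$ therefore has weakly contractible fibres. Since its target is a space, it is a weak homotopy equivalence. So $[m]\mapsto|\Fun([m],\M)^W|$ is the complete Segal space of $\D$, and the theorem just quoted applies.
\end{proof}

\section{Covers of multi-simplicial spaces}\label{sec-cov}

In this section we cover diagrams of spaces by strict multiple categories. All the strictification in this work takes place in Proposition \ref{pro-cov}.

\begin{definition}
A \emph{cover} of a diagram of spaces $Y$ is a map $F\to Y$ which is levelwise surjective and for which $F$ is a diagram of sets.
\end{definition}

Conditions on simplicial directions, when applied to a $K$-indexed diagram, are meant at each object of $K$.

\begin{proposition}\label{pro-cov}
Let $K$ be a small category, let $i\ge0$, and let $Y:K\times(\Dop)^i\to\Sp$.
\begin{itemize}
\item[a)] Suppose that $Y$ is a groupoid in each direction belonging to a set $I\subset\{1,\dots,i\}$, possibly empty. Then $Y$ has a cover $F$ which is an $i$-fold category and a groupoid in the directions in $I$.
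\item[b)] Suppose in addition that, for some $j\notin I$, $Y$ is Segal in direction $j$ and $Y_{k_j=0}$ is an $(i-1)$-fold category, so in particular set-valued. Then $F$ can be chosen so that $F_{k_j=0}\to Y_{k_j=0}$ is an isomorphism.
\item[c)] Suppose instead that $Y_{k_j=0}$ is set-valued for every $j$. Then $Y$ has a cover $F$, not necessarily Segal, such that $F_{k_j=0}\to Y_{k_j=0}$ is an isomorphism for every $j$.
\end{itemize}
\end{proposition}

\begin{proof}
a) Let $E[r]$ be the nerve of the contractible groupoid on $\{0,\dots,r\}$. A groupoid object $Z$ in $\Sp$ is the \v Cech nerve of $Z_0\to|Z|$. So for every simplicial set $A$,
\[
\Map(A,Z)\simeq\Map(A_0,Z_0)\times_{\Map(A_0,|Z|)}\Map(|A|,|Z|).
\]
The inclusion $\Delta[r]\to E[r]$ is bijective on vertices and a weak homotopy equivalence. Hence $\Map(E[r],Z)\simeq Z_r$.

For $\ur=(r_1,\dots,r_i)$, let $P_{\ur}$ be the external product whose $t$-th factor is $E[r_t]$ if $t\in I$ and $\Delta[r_t]$ otherwise. Apply the previous paragraph to one factor at a time, using that groupoid objects are stable under limits. This gives $\Map(P_{\ur},Y(\kappa))\simeq Y(\kappa)_{\ur}$ for $\kappa\in K$. Thus each point of $Y(\kappa)_{\ur}$ determines a map $K(\kappa,-)\times P_{\ur}\to Y$ whose image contains it. Choose a point in every component of every $Y(\kappa)_{\ur}$, and let $F\to Y$ be the coproduct of these maps. Each $F(\kappa)$ is a disjoint union of objects $P_{\ur}$, so it has the required properties.

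b) Put $B=Y_{k_j=0}$. By a), choose a cover $G\to Y_{k_j=1}$ which is an $(i-1)$-fold category and a groupoid in the directions in $I$. The two face maps in direction $j$ give a diagram of graphs $G\rightrightarrows B$, indexed by $K$ and the other $i-1$ directions. Let $F$ be, levelwise, the nerve of the free category on this graph, placed in direction $j$. Then
\[
F_{k_j=0}=B,\qquad F_{k_j=1}=B\sqcup G\sqcup(G\times_BG)\sqcup\cdots,
\]
and the higher levels are fibre products of $F_{k_j=1}$ over $B$. Only coproducts and fibre products occur here. So $F$ inherits from $G$ and $B$ the Segal and groupoid conditions in the other directions.

It remains to map $F$ to $Y$. Let $\Gamma=B\sqcup_{G\times\partial\Delta[1]}(G\times\Delta[1])$, where the simplices are taken in direction $j$. This is a pushout along an injection, hence a pushout of diagrams of spaces, and so there is a map $\Gamma\to Y$. Levelwise, $F$ is obtained from $\Gamma$ by attaching, for $q=2,3,\dots$ in turn and for each path of length $q$, a copy of $\Delta[q]$ along the union of its faces $d_0$ and $d_q$. Indeed, the simplices of $\Delta[q]$ outside this union are those containing both $0$ and $q$, and they correspond to the factorizations of the path. A Segal space $Z$ satisfies $Z_q\simeq Z_{q-1}\times_{Z_{q-2}}Z_{q-1}$, so it is local for these attachments. Thus $F$ is the levelwise reflection of $\Gamma$ into Segal spaces, and $\Gamma\to Y$ extends to a map of diagrams $F\to Y$. This map is the identity on $B$ and is surjective for $k_j=1$. It is surjective for all $k_j$ because $F$ and $Y$ are Segal in direction $j$ and $B$ is set-valued.

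c) Write $s_jY$ for $Y_{k_j=0}$ regarded as constant in direction $j$, with its degeneracy map $s_jY\to Y$. Given a cover $A\to Y$, form
\[
A'=A\sqcup_{s_jA}s_jY\longrightarrow Y .
\]
This is a pushout of sets along the injection $s_jA\to A$, so $A'$ is again a cover. Moreover $A'_{k_j=0}=Y_{k_j=0}$. If $A\to Y$ is an isomorphism for $k_l=0$, then so is $s_jA\to s_jY$, and hence so is $A'\to Y$. Start with a cover given by a) and perform this construction for $j=1,\dots,i$.
\end{proof}

\begin{corollary}\label{cor-fl}
The projection $\Fl(\D)\to\D$ is a localization. In particular, $c:\Seg(\V)\to\V^+$ is the localization at the DK-equivalences.
\end{corollary}

\begin{proof}
The lifts of $D:K\to\D$ are the covers of $\iota D$. These exist by Proposition \ref{pro-cov} a) with $i=0$. Any two of them, $S$ and $S'$, receive maps from a cover of $S\times_{\iota D}S'$. Now apply Lemmas \ref{lem-crit} and \ref{lem-flag}.
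\end{proof}

The second assertion is also proved in \cite{GH}.

\section{Truncation functors and weak $\omega$-categories}\label{sec-trunc}

In this section we construct the functor $h:\C_{m+1}\to\C_m$ which corresponds to $p$. We then identify the limit of the resulting tower.

\subsection{The functor $h$}
Call a functor $f:\V\to\V'$ between $\infty$-categories of the form $\C_{m,d}$ \emph{admissible} if it preserves finite products and coproducts, and the natural maps $\tau C\to\tau fC$ are bijections. Such a functor preserves sets and fibre products over sets. Applied levelwise, it gives a functor $\Seg(\V)\to\Seg(\V')$ which preserves DK-equivalences. By Corollary \ref{cor-fl} this descends, functorially in $f$, to
\[
f^+:\V^+\to\V'^+\qquad\text{with}\qquad f^+c\simeq cf .
\]
The functor $f^+$ is again admissible. This follows from \eqref{eq-tauc} and from the fact that $c$ is essentially surjective and preserves finite products and coproducts.

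\begin{definition}
Let $h:\C_{m+1}\to\C_m$ be obtained from $\tau:\C_1\to\C_0$ by applying $(-)^+$ $m$ times. Put $\C_\omega=\C_{\omega,\omega}=\lim_m\C_m$, the limit being taken along $h$. For finite $d$, let $\C_{\omega,d}\subset\C_\omega$ consist of the sequences whose $m$-th term lies in $\C_{m,d}$ for all $m\ge d$.
\end{definition}

Thus $hc\simeq ch$, and the composite $h^m:\C_m\to\C_0$ is $\tau$.

\begin{lemma}\label{lem-lim}
Let $(\V_m)$ be a tower of admissible functors, and put $\D=\lim_m\V_m^+$. Then $\tau C\cong\tau C^{(m)}$ for every $C=(C^{(m)})\in\D$ and every $m$. The functors $c$ induce an equivalence $\lim_m\Seg(\V_m)\simeq\Fl(\D)$.
\end{lemma}

\begin{proof}
We have $\iota C=\lim_m\iota C^{(m)}$. By admissibility the homotopy category of $C^{(m)}$ does not depend on $m$. Hence, by Theorem \ref{the-compl}, the maps in the tower $(\iota C^{(m)})$ are bijective on $\pi_0$ and $\pi_1$. The Milnor exact sequence gives $\tau C\cong\tau C^{(m)}$, and therefore $\Fl(\D)\simeq\lim_m\Fl(\V_m^+)$. The equivalences of Lemma \ref{lem-flag} commute with the transition functors, because $Y_0\to\iota cY$ is the map $\Map(*,Y)\to\Map(*,cY)$ induced by $c$. We may therefore pass to the limit.
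\end{proof}

Put $\Seg(\C_\omega)=\lim_m\Seg(\C_m)\subset\Fun(\Dop,\C_\omega)$. The lemma gives a functor $c:\Seg(\C_\omega)\to\C_\omega$ and an equivalence
\begin{equation}\label{eq-flag-omega}
\Seg(\C_\omega)\simeq\Fl(\C_\omega).
\end{equation}

\subsection{The limit of the tower}
Let $\mathcal A_{i,n}$, for $0\le i\le n<\omega$, be $\infty$-categories equipped with functors which lower either index by one and which form commutative squares. These define a diagram on the poset of pairs $i\le n$. Since the diagonal is cofinal,
\begin{equation}\label{eq-diag}
\lim_n\mathcal A_{n,n}\simeq\lim_i\lim_n\mathcal A_{i,n}.
\end{equation}

By \emph{$(\infty,\infty)$-categories} we mean the objects of $\lim_d\C_{\infty,d}$, taken along the core functors, which discard the non-invertible cells of top dimension. This is the right limit in the terminology of \cite{ORW}. The convergence statement in the first half of the next proof is known \cite{HNP}.

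\begin{proposition}\label{pro-omega}
There are equivalences $\C_{\omega,d}\simeq\C_{\infty,d}$ for finite $d$, and $\C_\omega\simeq\lim_d\C_{\infty,d}$.
\end{proposition}

\begin{proof}
Applying $(-)^+$ $d$ times to the Postnikov truncations of spaces gives admissible functors $t:\C_{m',d}\to\C_{m,d}$ for $d\le m\le m'\le\infty$. We claim that $\C_{\infty,d}\simeq\lim_m\C_{m,d}$. For $d=0$ this is the convergence of Postnikov towers.

Suppose that the claim holds for $d$, so that $\Seg(\C_{\infty,d})\simeq\lim_m\Seg(\C_{m,d})$. By Corollary \ref{cor-fl} and Lemma \ref{lem-lim}, both $\C_{\infty,d+1}$ and $\lim_m\C_{m+1,d+1}$ are localizations of this $\infty$-category. The first inverts the DK-equivalences, and the second inverts the maps all of whose truncations are DK-equivalences. These classes agree, by the inductive hypothesis and because $t$ does not change homotopy categories. This proves the claim. Since $h$ restricts to $t$ on $\C_{m+1,d}$ for $m\ge d$, the first assertion follows.

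The core functor $u:\C_{m,d+1}\to\C_{m,d}$ is obtained by applying $(-)^+$ $d$ times to $\iota:\C_{m-d,1}\to\C_{m-d,0}$. For $m\ge1$, the core of the $(m,1)$-truncation of an $(\infty,1)$-category is naturally the $m$-truncation of its core. So $u$ is a map of towers with respect to $t$ when $d=0$, and hence for all $d$. Likewise $h\simeq tu:\C_{m+1,m+1}\to\C_{m,m}$, since this holds for $m=0$. Now \eqref{eq-diag} gives
\[
\C_\omega=\lim_m\C_{m,m}\simeq\lim_d\lim_m\C_{m,d}\simeq\lim_d\C_{\infty,d}.\qedhere
\]
\end{proof}

\section{The category $\TT{n}$}\label{sec-T}

In this section we introduce a category $\TT{n}$ containing the three models, and we define $\Phi$ on it. The main result is Corollary \ref{cor-dict}, which recognizes the models by conditions on covers.

\subsection{The idea of the category $\TT{n}$}
Start with a weak $n$-category and cover its space of objects by a set. By Lemma \ref{lem-flag}, the result is a simplicial object in weak $(n-1)$-categories. Its spaces of objects form a simplicial space, which we cover by a simplicial set. This gives a bisimplicial object in weak $(n-2)$-categories. After $n$ steps we reach an $n$-fold simplicial set, and $\TT{n}$ consists of all those which arise in this way. We shall see that the result is a weakly globular $n$-fold category exactly when each cover is a strict multiple category.

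\subsection{The formal definition of the category $\TT{n}$}
We use the convention $\omega-i=\omega$.

\begin{definition}
For $n\le\omega$ and finite $i\le n$, define full subcategories
\[
\T^n_i\subset\Fun((\Dop)^i,\C_{n-i})
\]
by induction on $i$. Put $\T^n_0=\C_n$. An object $H$ lies in $\T^n_{i+1}$ if
\begin{itemize}
\item[i)] $H_{\uk}\in\Seg(\C_{n-i-1})$ for all $\uk\in\Delta^i$, and
\item[ii)] the diagram $cH:\uk\mapsto c(H_{\uk})$ lies in $\T^n_i$.
\end{itemize}
\end{definition}

Applying Lemma \ref{lem-flag} or \eqref{eq-flag-omega} levelwise gives the following.

\begin{proposition}\label{pro-struct}
For every small category $K$, the functor $H\mapsto(cH,\,H_{k_{i+1}=0}\to\iota cH)$ identifies $\Fun(K,\T^n_{i+1})$ with the $\infty$-category of pairs consisting of a diagram $H':K\to\T^n_i$ and a cover of $\iota H'$. \qed
\end{proposition}

For finite $n$, put $\TT{n}=\T^n_n$ and
\[
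\Phi=c^n:\TT{n}\to\C_n .
\]
Thus $\TT{n}$ is an ordinary category, a full subcategory of $n$-fold simplicial sets. Levelwise application of $h$ gives functors $\T^{n+1}_i\to\T^n_i$ commuting with $c$, and $\T^\omega_i=\lim_n\T^n_i$. By \eqref{eq-tauc}, the composite $hc:\TT{n+1}\to\TT{n}$ is $p$. Hence $\Phi p\simeq h\Phi$.

Let $\TT{\omega}=\lim_n\TT{n}$, taken along $p$. This is again an ordinary category, and \eqref{eq-diag} gives
\begin{equation}\label{eq-Tomega}
\TT{\omega}\simeq\lim_i\T^\omega_i .
\end{equation}
We let $\Phi:\TT{\omega}\to\C_\omega$ be the projection to $\T^\omega_0$. It sends $(X^{(n)})$ to $(\Phi X^{(n)})$.

\begin{notation}
An object $X\in\TT{n}$ determines objects $H^i(X)\in\T^n_i$ with $H^0(X)=\Phi X$, and covers $F^i(X)\to\iota H^i(X)$ for $i<n$. Write $X^{(i)}\in\TT{i}$ for the truncations of $X$, so that $X^{(i)}=p^{n-i}X$ when $n$ is finite. Then
\begin{equation}\label{eq-trunc}
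X^{(i)}=\tau H^i(X),\qquad F^i(X)=X^{(i+1)}_{k_{i+1}=0}.
\end{equation}
We call $X$ \emph{rigid} if every $X^{(i)}$ is an $i$-fold category.
\end{notation}

\begin{lemma}\label{lem-prop}
Let $H\in\T^n_i$. Put $H^t=c^{i-t}H$, and let $F^t\to\iota H^t$ be the corresponding covers, for $t<i$.
\begin{itemize}
\item[a)] $H_{\uk}$ is a set whenever some $k_j$ is zero.
\item[b)] If each $F^t$ is a $t$-fold category, then $\iota H$ is Segal in all directions and $\tau H$ is an $i$-fold category.
\item[c)] If $H^0\in\C_{n,d}$ and each $F^t$ is a groupoid in the directions $>d$, then $\iota H$ is a groupoid in the directions $>d$.
\item[d)] If $n$ is finite and $H^0$ is a space, then $H$ is space-valued and $H^t$ is its realization in the directions $>t$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $n=\omega$ of a), b) and c) follows from the finite case by passing to the limit. So let $n$ be finite. We have $H^{t+1}_{\uk}=H^t_{\uk}|F^t_{\uk}$ for $\uk\in\Delta^t$, and we argue by induction on $t$.

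a) For $k_{t+1}=0$ the value of $H^{t+1}$ is the set $F^t_{\uk}$. If $k_j=0$ with $j\le t$, then $H^{t+1}_{\uk}$ is the \v Cech nerve of a map of sets.

b) The object $H^{t+1}$ is Segal in direction $t+1$ by definition. The functors $\iota$ and $C\mapsto C_k$ preserve limits. So the fibre product in \eqref{eq-restr} shows that $H^{t+1}$ inherits the Segal condition in the other directions from $H^t$ and $F^t$. Hence $H$ and $\iota H$ are Segal in all directions. So is $\tau H$, by a) and because $\pi_0$ preserves fibre products over sets.

c) By \eqref{eq-restr}, $H^t$ is space-valued for $t\ge d$. For such $t$, $H^{t+1}$ is the levelwise \v Cech nerve of $F^t\to H^t$, so it is a groupoid in direction $t+1$. In the directions $d+1,\dots,t$ it is a limit of groupoids.

d) Each $H^{t+1}$ is the levelwise \v Cech nerve of a surjection onto $H^t$.
\end{proof}

\subsection{The three models as subcategories of $\TT{n}$}
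Let $n$ be finite. We need three observations.

First, $\TT{n}$ contains the constant objects and is closed under finite products, coproducts and summands, and $\Phi$ preserves these. Indeed, the same holds for $\Seg(\V)$ and $c$. Hence $\Phi$ preserves fibre products over sets.

Second, if $\Phi X$ is a set, then $\Phi X\simeq|X|$ by Lemma \ref{lem-prop} d). So $\Phi$ inverts the map $X\to\pi_0X$.

Third, completing in the directions $n,\dots,2$ commutes with fixing the first index. Therefore
\begin{equation}\label{eq-rec}
X\in\TT{n}\iff\text{all }X_k\in\TT{n-1}\text{ and }([k]\mapsto\Phi X_k)\in\Seg(\C_{n-1}),
\end{equation}
and $\Phi X$ is then the completion of $[k]\mapsto\Phi X_k$.

In particular, with $X_0^d=\pi_0X_0$, the definition of $n$-equivalence makes sense throughout $\TT{n}$. We also have $\Phi(X(a,b))\simeq(\Phi X)(a,b)$.

\begin{proposition}\label{pro-ident}
Let $n$ be finite.
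\begin{itemize}
\item[a)] A map in $\TT{n}$ is an $n$-equivalence if and only if $\Phi$ inverts it.
\item[b)] $\cathd{n}$ consists of the rigid $X\in\TT{n}$ for which $\Phi X$ is a set.
\item[c)] $\tawg{n}\subset\TT{n}$. The category $\catwg{n}$ consists of the rigid objects of $\TT{n}$, and $\ta{n}$ consists of the objects of $\TT{n}$ which are globular in all directions.
\end{itemize}
Parts a) and c) also hold for $n=\omega$.
\end{proposition}

\begin{proof}
The case $n=\omega$ follows termwise from the finite case. For $n\le1$ the statements are immediate, since $\TT{1}$ consists of the nerves of categories. Let $n\ge2$ and suppose that they hold for $n-1$.

a) By induction, $f$ is an $n$-equivalence if and only if $\Phi f$ is an equivalence on hom-objects and $h\Phi f\simeq\Phi pf$ is an equivalence. This holds if $\Phi f$ is an equivalence. Conversely, the second condition implies that $\tau\Phi f$ is a bijection, so that $\Phi f$ is essentially surjective. With the first condition, this makes $\Phi f$ an equivalence.

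b) Let $X\in\cathd{n}$. All $p^rX$ are homotopically discrete, so $p^{n-1}X$ is the nerve of an equivalence relation. By induction each $\Phi X_k$ is a set, and hence
\[
\Phi X_k=\tau\Phi X_k=p^{n-1}(X_k)=(p^{n-1}X)_k ,
\]
naturally in $k$. By \eqref{eq-rec}, $X\in\TT{n}$ and $\Phi X$ is a set. Also $X$ is rigid, because all $p^rX$ are multiple categories.

Conversely, let $X$ be rigid with $\Phi X$ a set. Then $pX$ and all $X_k$ are rigid. The object $\Phi pX\simeq h\Phi X$ is a set, and so is each $\Phi X_k$, by \eqref{eq-restr}. By induction $pX$ and all $X_k$ lie in $\cathd{n-1}$. So $X\in\cathd{n}$.

c) Suppose that all $X_k$ lie in $\TT{n-1}$. By the three observations and a) in dimension $n-1$, we have $X\in\TT{n}$ if and only if $\Phi X_0$ is a set and the induced Segal maps are $(n-1)$-equivalences. With b) and c) in dimension $n-1$, this gives $\tawg{n}\subset\TT{n}$. By Definition \ref{def-models}, objects of $\catwg{n}$ are rigid and objects of $\ta{n}$ are globular in all directions.

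Conversely, let $X\in\TT{n}$ be rigid. Then $pX$ and all $X_k$ lie in $\catwg{n-1}$ by induction, and $X_0\in\cathd{n-1}$ by b). So $X\in\catwg{n}$. If instead $X\in\TT{n}$ is globular in all directions, then all $X_k$ lie in $\ta{n-1}$ and $X_0$ is constant. So $X\in\ta{n}$.
\end{proof}

\begin{corollary}\label{cor-dict}
Let $n\le\omega$ and $X\in\TT{n}$. Write $H^i=H^i(X)$ and $F^i=F^i(X)$.
\begin{itemize}
\item[a)] $X\in\catwg{n}$ if and only if each $F^i$ is an $i$-fold category.
\item[b)] $X\in\catwg{n,d}$ if and only if, in addition, $\Phi X\in\C_{n,d}$ and each $F^i$ is a groupoid in the directions $>d$.
\item[c)] $X$ is globular in direction $j$ if and only if $F^i_{k_j=0}\to H^i_{k_j=0}$ is an isomorphism whenever $j\le i<n$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{eq-trunc}, the covers of $X^{(m)}$ are $F^0,\dots,F^{m-1}$, so we may assume that $n$ is finite.

a) If $X$ is rigid, each $F^i$ is an $i$-fold category by \eqref{eq-trunc}. The converse is Lemma \ref{lem-prop} b).

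b) Sufficiency is Lemma \ref{lem-prop} c). For necessity, note that the $i$-fold category $X^{(i)}$ is a quotient of $F^i=X^{(i+1)}_{k_{i+1}=0}$. By descending induction, all $X^{(i)}$ and $F^i$ are therefore groupoids in the directions $>d$.

Now suppose that $i\ge d$ and that $H^{i+1}$ is space-valued. Each $H^i_{\uk}$ is then an $(\infty,1)$-category whose homotopy category is the groupoid $X^{(i+1)}_{\uk}$, so it is a space. Starting from $H^n=X$, we find that $H^d$ is space-valued. Hence $\Phi X=c^dH^d\in\C_{n,d}$.

c) For $i\ge j$, the diagram $H^{i+1}_{k_j=0}$ is the \v Cech nerve of the levelwise surjection of sets $F^i_{k_j=0}\to H^i_{k_j=0}$. It is constant in the directions $j+1,\dots,i+1$ if and only if this surjection is bijective and $H^i_{k_j=0}$ is constant in the directions $j+1,\dots,i$. The claim follows by induction on $i$.
\end{proof}

\section{The comparison result}\label{sec-main}

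In this section we prove Theorems A and B and the positive half of Theorem C. Throughout, $1\le n\le\omega$, and $(\M,\D)$ is one of the following pairs:
\begin{itemize}
\item[1)] $\M=\tawg{n}$ and $\D=\C_n$.
\item[2)] $\M=\ta{n}$ and $\D=\C_n$.
\item[3)] $\M=\catwg{n,d}$ and $\D=\C_{n,d}$, where $0\le d\le n$.
\item[4)] $\M$ consists of the objects of $\catwg{n,d}$ which are globular in a fixed direction $j$, where $1\le j\le d$ and $j<n$, and $\D=\C_{n,d}$.
\end{itemize}
By Section \ref{sec-T}, $\Phi$ restricts to a functor $\M\to\D$ which inverts exactly the $n$-equivalences.

\subsection{The idea of the proof}
By Lemma \ref{lem-crit}, we must lift each diagram in $\D$ to $\M$ and connect any two lifts. A lift is a sequence of covers, and two covers have a common refinement, namely a cover of their fibre product. This fibre product need not be set-valued. However, it keeps the Segal and groupoid conditions and the discrete faces needed to apply Proposition \ref{pro-cov}. So we can refine one stage at a time. An earlier stage is never revisited, which is why the argument also works for $n=\omega$.

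\subsection{The formal proof}

\begin{proposition}\label{pro-refine}
Let $K$ be a small category and $D:K\to\D$ a diagram. Let $X_1,\dots,X_s:K\to\M$ be diagrams, where $s\ge0$, and let $f_a:D\to\Phi X_a$ be maps. Then there are a diagram $Z:K\to\M$, an equivalence $\Phi Z\simeq D$, and maps $Z\to X_a$ in $\Fun(K,\M)$ whose images under $\Phi$ are identified with the $f_a$.
\end{proposition}

\begin{proof}
We construct inductively diagrams $H^i:K\to\T^n_i$ with maps $H^i\to H^i(X_a)$, starting from $H^0=D$ and the maps $f_a$. Given these for some $i<n$, form the diagram of spaces on $K\times(\Dop)^i$
\[
Y=\iota H^i\times_{\prod_a\iota H^i(X_a)}\prod_aF^i(X_a).
\]
The projection $Y\to\iota H^i$ is a pullback of a levelwise surjection. So any cover $F^i\to Y$ is also a cover of $\iota H^i$, and it comes with maps $F^i\to F^i(X_a)$ over $\iota H^i\to\iota H^i(X_a)$. By Proposition \ref{pro-struct}, it determines $H^{i+1}:K\to\T^n_{i+1}$ and maps $H^{i+1}\to H^{i+1}(X_a)$ whose images under $c$ are the data at stage $i$. We choose the cover according to the case.

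\smallskip
\emph{Case} 1. Take $F^i$ to be an $i$-fold category, by Proposition \ref{pro-cov} a) with $I=\varnothing$.

\smallskip
\emph{Case} 2. By Corollary \ref{cor-dict} c), each $F^i(X_a)\to\iota H^i(X_a)$ is an equivalence for $k_j=0$, for every $j\le i$. Hence so is $Y\to\iota H^i$, and $Y_{k_j=0}$ is set-valued by Lemma \ref{lem-prop} a). Proposition \ref{pro-cov} c) gives a cover with $F^i_{k_j=0}\cong H^i_{k_j=0}$ for every $j\le i$.

\smallskip
\emph{Case} 3. The three terms defining $Y$ are groupoids in the directions $>d$. This follows from Lemma \ref{lem-prop} c), Corollary \ref{cor-dict} b) and the choices made at the earlier stages. So $Y$ is a groupoid in these directions. Proposition \ref{pro-cov} a) gives a cover which is an $i$-fold category and a groupoid in the directions $>d$.

\smallskip
\emph{Case} 4. If $i<j$, proceed as in Case 3. If $i\ge j$, then $Y$ is again a groupoid in the directions $>d$, and it is Segal in all directions by Lemma \ref{lem-prop} b). As in Case 2, $Y_{k_j=0}\simeq H^i_{k_j=0}$ is set-valued, so it is an $(i-1)$-fold category. Since $j\le d$, Proposition \ref{pro-cov} b) applies. It gives a cover as in Case 3 which also satisfies $F^i_{k_j=0}\cong H^i_{k_j=0}$.

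\smallskip
If $n$ is finite, put $Z=H^n$. If $n=\omega$, the compatible sequence $(H^i)$ defines $Z:K\to\TT{\omega}$ by \eqref{eq-Tomega}. In both cases we obtain maps $Z\to X_a$ over the $f_a$. The covers of $Z$ are the $F^i$, so $Z$ takes values in $\M$ by Proposition \ref{pro-ident} c) and Corollary \ref{cor-dict}. In Case 1 it takes values in $\catwg{n}\subset\tawg{n}$.
\end{proof}

\begin{theorem}\label{the-main}
For each of the pairs $(\M,\D)$ above and every small category $K$, the functor $\Phi$ induces an equivalence of $\infty$-categories
\[
\Fun(K,\M)\loc\simeq\Fun(K,\D),
\]
where $W$ consists of the objectwise $n$-equivalences.
\end{theorem}

\begin{proof}
Let $P$ be a finite poset and $D:P\times K\to\D$ a diagram. Proposition \ref{pro-refine} with $s=0$ shows that $D$ has a lift to $\M$. Given two lifts $X_1$ and $X_2$, apply it with $s=2$ to the equivalences $D\simeq\Phi X_a$. This gives maps of lifts $X_1\leftarrow Z\to X_2$. So the fibre over $D$ is non-empty and connected, and Lemma \ref{lem-crit} applies to $\Fun(K,\M)\to\Fun(K,\D)$.
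\end{proof}

Theorem A consists of Cases 1 and 2 and of Case 3 with $d=n$. Theorem B is Case 3. By Lemma \ref{lem-prop} d), for finite $n$ the equivalence between $\gpdwg{n}\loc$ and $n$-types is induced by the classifying space functor $X\mapsto|X|$. Cases 3 and 4 with $d=n$ give the positive half of Theorem C. We record two further consequences.

\begin{corollary}
For $X,Y\in\M$, every morphism $f:\Phi X\to\Phi Y$ is represented by a span $X\leftarrow Z\to Y$ in $\M$ whose left leg is an $n$-equivalence.
\end{corollary}

\begin{proof}
Apply Proposition \ref{pro-refine} to $D=\Phi X$ and the maps $\mathrm{id}$ and $f$.
\end{proof}

\begin{corollary}
For finite $n\ge1$, categories strictly enriched in $\gpdwg{n}$, which are the $n$-track categories of \cite{BP2}, present the $\infty$-category of $(n+1,1)$-categories.
\end{corollary}

\begin{proof}
Their nerves are the objects of $\catwg{n+1,1}$ which are globular in direction $1$. So this is Case 4 with $j=d=1$.
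\end{proof}

\begin{remark}
By Theorem A, any functor $Q:\ta{n}\to\catwg{n}$ with a natural $n$-equivalence $QX\to X$ induces an equivalence of $\infty$-categorical localizations. This applies to the rigidification functor of \cite{P1}.

We have avoided the discretization functor of \cite{P1}. In the 2017 preprint it is built by replacing $X_0$ with $X_0^d$, using the map $\gamma:X_0\to X_0^d$ and a section $\gamma'$, while leaving the operators between positive degrees unchanged. The simplicial identity $d_0s_1=s_0d_0$ on $X_1$ would then require $s_0d_0=s_0\gamma'\gamma d_0$. Since $s_0$ is injective and $d_0$ is surjective, this holds only when $X_0$ is already discrete. Our proof of \eqref{eq-paoli} does not depend on that construction.
\end{remark}

\section{How much globularity can be imposed}\label{sec-glob}

In this section we show that two strict globularity conditions are too many. This completes the proof of Theorem C.

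\subsection{The idea of the obstruction}
In any $n$-fold category, the cells with trivial boundary in two given directions form a commutative monoid, by the Eckmann--Hilton argument. In general these cells may miss most of the homotopy type. If both directions are globular, however, having trivial boundary is a condition on connected components. The commutative part then carries a whole homotopy group.

\subsection{The formal proof}
For $l\ge2$, let $\eta:S^{l+1}\to S^l$ be the Hopf map or its iterated suspension. It is not null-homotopic.

\begin{proposition}\label{pro-obstr}
Let $n$ be finite, and let $X\in\catwg{n}$ be globular in directions $j$ and $l$, where $1\le j<l<n$. Suppose that $\Phi X$ is a space, so that $\Phi X\simeq|X|$. Then $\alpha\circ\eta=0$ for every vertex $x$ of $X$ and every $\alpha\in\pi_l(|X|,x)$.
\end{proposition}

\begin{proof}
The degeneracies of $x$ give every $X_{\uk}$ a base point. An element of $X_{\uk}$ has $k_j+1$ vertices in direction $j$, which are elements of $X_{k_j=0}$, and likewise in direction $l$. Let $X'\subset X$ consist of the elements all of whose vertices in these two directions are base points. This is an $n$-fold simplicial subset. In any direction, a composable string lies in $X'$ if and only if each of its members does. So $X'$ is an $n$-fold category.

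We have $X'_{\uk}=*$ when $k_j=0$ or $k_l=0$. Fix the indices other than $k_j$ and $k_l$. We obtain a double category with one object and only identity arrows. By the Eckmann--Hilton argument, its two compositions agree and make its set $M$ of squares a commutative monoid. Thus $X'_{\uk}\cong M^{k_jk_l}$, naturally in the other indices, and $X'$ is an $n$-fold simplicial commutative monoid with a single vertex. Its realization is a connected commutative topological monoid. It is therefore weakly equivalent to a product of Eilenberg--Mac\,Lane spaces \cite[Corollary 4K.7]{Hat}. Hence $\beta\circ\eta=0$ for all $\beta\in\pi_l|X'|$, and it suffices to show that $\pi_l|X'|\to\pi_l|X|$ is surjective.

By Lemma \ref{lem-prop} d), $H^t=H^t(X)$ is the realization of $X$ in the directions $>t$. Let $H'$ be the realization of $X'$ in the directions $>l$. By globularity, both $X_{k_j=0}$ and $X_{k_l=0}$ are constant in these directions. So for $\uk\in\Delta^l$, the subobject $X'_{\uk}$ is a union of connected components of $X_{\uk}$. It follows that $H'_{\uk}$ is the union of those components of $H^l_{\uk}$ whose vertices in directions $j$ and $l$ are base points.

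Let $\Sigma=\Delta[1]/\partial\Delta[1]$, and let $\Sigma^{(t)}$ be its $t$-fold external smash power, a pointed $t$-fold simplicial set with realization $S^t$. If $Z$ is the \v Cech nerve of a pointed surjection onto a space $T$, realization gives an equivalence $\Map_*(\Sigma,Z)\simeq\Omega T$. Applying this levelwise to $F^t(X)\to H^t$, we get
\[
\Map_*(\Sigma^{(t+1)},H^{t+1})\simeq\Map_*(\Sigma^{(t)},\Omega H^t)\simeq\Omega\Map_*(\Sigma^{(t)},H^t).
\]
By induction, realization gives an equivalence $\Map_*(\Sigma^{(l)},H^l)\simeq\Omega^l|X|$. So $\alpha$ is the realization of a pointed map $\Sigma^{(l)}\to H^l$. Since $\Sigma^{(l)}_{\uk}=*$ when $k_j=0$ or $k_l=0$, this map factors through $H'$. Therefore $\alpha$ comes from $\pi_l|H'|=\pi_l|X'|$.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $J$ has at most one element, apply Theorem \ref{the-main}. Otherwise choose $j<l$ in $J$, and suppose that $X\in\catwg{n}(J)$ is such that $\Phi X$ is the $n$-type of $S^l$. When $n=\omega$ this means the Postnikov tower of $S^l$, and we replace $X$ by $X^{(l+1)}$ and $n$ by $l+1$. Since $l\ge2$ and $l+1\le n$, the canonical class $\alpha\in\pi_l\Phi X$ satisfies $\alpha\circ\eta\ne0$. This contradicts Proposition \ref{pro-obstr}.
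\end{proof}

\begin{remark}
For the smaller categories $\catwg{n,d}$, Proposition \ref{pro-obstr} again excludes two globular directions, and Theorem \ref{the-main} allows any one direction $j\le d$. We have not decided the case of a single direction $j>d$, which would be both strictly globular and strictly groupoidal. The proof of Proposition \ref{pro-cov} b) does not extend to it, because the free groupoid on a graph does not preserve fibre products.
\end{remark}

\end{document}
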